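\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{fullpage}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\allowdisplaybreaks

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\res}{\operatorname*{Res}}
\newcommand{\ch}[1]{\mathrm{ch}\bigl[#1\bigr]}
\newcommand{\qdim}[1]{\operatorname{qdim}\left[#1\right]}
\newcommand{\FF}[1]{\mathcal{F}_{#1}}
\newcommand{\II}[1]{\mathcal{I}_{#1}}
\newcommand{\LL}[1]{\mathcal{L}_{#1}}
\newcommand{\Ver}{\mathcal{V}}
\newcommand{\Fus}[1]{\mathcal{R}_{#1}}
\newcommand{\strip}[1]{\mathbb{S}_{#1}}

\begin{document}

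\title{A Short Proof of the Fusion Ring Theorem for Regularised Quantum Dimensions of Singlet Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Creutzig, Milas and Wood showed that the regularised quantum dimensions of the $(p_+,p_-)$-singlet vertex operator algebra represent its Verlinde ring faithfully on one side of a wall in the $\epsilon$-plane, and produce the fusion rings of the Virasoro minimal model and of two $A_1^{(1)}$ models on the other side. We give a short proof. Up to a negligible term and a factor $\eta$, the character of a module $M$ is a Gaussian integral of $D_M/P$, where $M\mapsto D_M$ embeds the Verlinde ring into exponential polynomials and $P$ is independent of $M$. One contour shift gives the modular transformation of all characters and shows that the quantum dimension is the value of $D_M$ at a single point. The images are then found from the Chinese remainder theorem. The argument works over the integers, where the $A_1^{(1)}$ cases turn out to depend on a parity.
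\end{abstract}

\section{Introduction}

The fusion rules of a rational vertex operator algebra are reflected in the growth of its characters as $q\to1$. The main theorem of Creutzig, Milas and Wood \cite{CMW} is a counterpart of this fact for the singlet algebras, which have infinitely many simple modules. This paper gives a simpler proof of that theorem.

\subsection{Quantum dimensions and the $\epsilon$-plane}

In a rational theory the limit of $\ch{M}/\ch{V}$ as $\tau\to0$ is a ratio of $S$-matrix entries \cite{DV}, and it is multiplicative by Verlinde's formula \cite{V}. For the singlet algebra $V=\mathcal M(p_+,p_-)$, the characters are first deformed by a complex parameter $\epsilon$ \cite{CM,CMW}, and one sets
\begin{equation}\label{eq:qdim}
\qdim{M^\epsilon}=\lim_{t\to0^+}\frac{\ch{M^\epsilon}(it)}{\ch{V^\epsilon}(it)}.
\end{equation}
The behaviour of this limit changes across the wall $\re\epsilon=B_\epsilon$, where
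\begin{displaymath}
B_\epsilon=-\min\Bigl\{\Bigl|\im\epsilon-\frac{m}{\sqrt{2p_+p_-}}\Bigr|\ :\ m\in\Z\setminus p_+p_-\Z\Bigr\}.
\end{displaymath}
To the right of the wall, $M\mapsto\qdim{M^\epsilon}$ is an injective homomorphism on the Verlinde ring of Ridout and Wood \cite{RW}. To the left, it is constant on horizontal strips labelled by integers $m$. The strips with $p_+\nmid m$ and $p_-\nmid m$ together give the fusion ring of the $(p_+,p_-)$ minimal model, and those with $p_\mp\mid m$ give that of $A_1^{(1)}$ at level $p_\pm-2$. This is the last theorem of \cite[Section~7]{CMW}, announced there as Theorem~26, and it is Theorem~\ref{thm:main} below.

\subsection{Earlier work and the method}

The proof in \cite{CMW} starts from the transformation law of a partial theta function, obtained in \cite{CM} from functional equations. This law is transferred to false theta functions and their derivatives, which gives an explicit correction term for each module. The quantum dimensions on the strips are then computed in four cases. They are shown to be multiplicative by comparing them with limits taken from the other side of the wall, and the invertibility of the rational $S$-matrices is used to identify the images. Bringmann, Folsom and Milas \cite{BFM} later treated the $(1,p)$-singlet by writing a partial theta function as a theta function minus a reflected partial theta function. They obtain full asymptotic expansions, again case by case.

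Our proof rests on one observation. The formulae defining the characters have generating functions of the form
\begin{displaymath}
f_M(z)=D_M(z)/P(z),\qquad D_V=1,
\end{displaymath}
with $D_M$ and $P$ entire, and this factorisation can be kept intact throughout. The character is a Gaussian integral of $f_M$. As $t\to0$ the integral is governed by one point, either the saddle point $\epsilon$ or the nearest zero of $P$, and that point does not depend on $M$. Hence $\qdim{M^\epsilon}$ is the value of $D_M$ there. Evaluation at a point is a ring homomorphism, so no table of quantum dimensions and no matching across the wall is needed. We use no transformation law for partial or false theta functions and no rational $S$-matrix.

The ingredients have precedents. Summing a geometric series under a Gaussian integral and then moving the contour is the method of Creutzig and Milas in \cite[Sections~2 and~3]{CM2}, and the contour shift already occurs in \cite{CM}. On the imaginary axis the $f_M$ are the $S$-kernels of \cite{RW}. The $D_M$ appear in \cite{CM,CMW} as the quantum dimensions to the right of the wall, and their multiplicativity is checked there much as in Lemma~\ref{lem:D}. For categorical explanations of such formulae see \cite{CMR,C}. What we add is the uniform evaluation argument of Proposition~\ref{prop:qdim} and a direct determination of the images over $\Z$.

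\subsection{Summary of results}

Section~2 embeds the Verlinde ring into exponential polynomials, and Section~3 computes $f_M$. Section~4 contains the contour shift. As a by-product it recovers the other principal result of \cite{CMW}, the $S$-transformation of atypical characters (Corollary~\ref{cor:S}). Section~5 computes the quantum dimensions, and Section~6 proves the main theorem. The $(1,p)$-singlet is included throughout.

Two points in the original statement need care. First, on the centre lines of certain strips the limit \eqref{eq:qdim} can fail to exist. Remark~\ref{rem:lines} shows this, and proves the statement that does hold there. Second, the identification with the $A_1^{(1)}$ ring at level $p_\pm-2$ always holds over $\C$, which is the setting of the dimension count in \cite{CMW}, but it holds over $\Z$ only when $p_\mp$ is odd. We determine the integral image in all cases.

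\section{The singlet algebra and its Verlinde ring}

Let $p_+,p_-\geq1$ be coprime with $N=p_+p_-\geq2$, and put
\begin{displaymath}
\alpha=\sqrt{2N},\quad \alpha_\pm=\pm\frac{\alpha}{p_\pm},\quad \alpha_0=\alpha_++\alpha_-,\quad
\alpha_{r,s;n}=\frac{1-r}{2}\alpha_++\frac{1-s}{2}\alpha_-+\frac n2\alpha .
\end{displaymath}
We use the notation of \cite{CMW,RW} for the modules of the singlet algebra $V$. There are Fock modules $\FF{\lambda}$, $\lambda\in\C$, with $\FF{r,s;n}=\FF{\alpha_{r,s;n}}$. There are simple modules $\II{r,s;n}$ for $1\leq r\leq p_+$, $1\leq s\leq p_-$ and $n\in\Z$. Finally, there are the minimal model modules $\LL{r,s}$ for $1\le r<p_+$ and $1\le s<p_-$. By the Chinese remainder theorem, each element of $\alpha^{-1}\Z$ equals $\alpha_{r,s;n}$ for exactly one label of an $\II{r,s;n}$.

The Verlinde ring $\Ver$ of \cite[Section~4]{RW} is the free abelian group on the $\II{r,s;n}$ and the $\FF{\lambda}$ with $\lambda\notin\alpha^{-1}\Z$. (Restricting to real $\lambda$, as in \cite{RW}, changes nothing below.) In $\Ver$ the $\LL{r,s}$ are zero, and the remaining Fock modules are the sums of their composition factors:
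\begin{equation}\label{eq:factors}
\FF{r,s;n}=\II{r,s;n}+\II{p_+-r,s;n+1}+\II{r,p_--s;n-1}+\II{p_+-r,p_--s;n},
\end{equation}
where $\II{0,s;n}=\II{r,0;n}=0$. The product is commutative and associative, has unit $\II{1,1;0}$, and is specified by the following rules (compare \cite[Section~6]{CMW}):
\begin{align}
\FF{\lambda}\times\FF{\mu}&=\sum_{j=0}^{p_+-1}\sum_{k=0}^{p_--1}\FF{\lambda+\mu+j\alpha_++k\alpha_-},\label{eq:FF}\\
\II{r,s;n}\times\FF{\mu}&=\sum_{j=0}^{r-1}\sum_{k=0}^{s-1}\FF{\mu+\alpha_{r-2j,s-2k;n}},\label{eq:IF}\\
\II{1,1;m}\times\II{r,s;n}&=\II{r,s;m+n},\label{eq:ZI}\\
\II{2,1;0}\times\II{r,s;n}&=
\begin{cases}
\II{r-1,s;n}+\II{r+1,s;n},& r<p_+,\\
2\,\II{p_+-1,s;n}+\II{1,s;n-1}+\II{1,s;n+1},& r=p_+,
\end{cases}\label{eq:XI}
\end{align}
together with the analogue of \eqref{eq:XI} in which $\II{1,2;0}$ acts on the label $s$. Rule \eqref{eq:XI} is absent if $p_+=1$, and its analogue is absent if $p_-=1$.

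We now introduce functions of a complex variable $z$. Let $e_\mu=e^{2\pi\mu z}$ and
\begin{displaymath}
a=e^{\pi\alpha z/p_+},\qquad b=e^{\pi\alpha z/p_-},\qquad Z=e^{\pi\alpha z}=a^{p_+}=b^{p_-},
\end{displaymath}
so that
\begin{equation}\label{eq:mono}
e_{\alpha_{r,s;n}-\alpha_0/2}=a^{-r}b^sZ^n .
\end{equation}
With $[r]_y=(y^r-y^{-r})/(y-y^{-1})=\sum_{j=0}^{r-1}y^{r-1-2j}$, define the entire functions
\begin{equation}\label{eq:D}
P=[p_+]_a[p_-]_b,\qquad D_{\II{r,s;n}}=Z^n[r]_a[s]_b,\qquad D_{\FF{\lambda}}=e_{\lambda-\alpha_0/2}P,
\end{equation}
and set $D_{\LL{r,s}}=0$ and $D_V=1$. The function $P$ has period $i\alpha$. Its zeros are the points
\begin{displaymath}
z_m=im/\alpha,\qquad m\in\Z,\quad N\nmid m,
\end{displaymath}
and they have order at most two.

\begin{lemma}\label{lem:D}
The map $M\mapsto D_M$ is a ring homomorphism from $\Ver$ to entire functions, and it sends the basis of $\Ver$ to functions which are linearly independent over $\C$.
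\end{lemma}

\begin{proof}
Multiplying the identities $[r]_a+Z[p_+-r]_a=a^{-r}Z[p_+]_a$ and $[s]_b+Z^{-1}[p_--s]_b=b^sZ^{-1}[p_-]_b$ shows that \eqref{eq:D} respects \eqref{eq:factors}. Expanding the brackets gives
\begin{displaymath}
D_{\II{r,s;n}}=\sum_{j=0}^{r-1}\sum_{k=0}^{s-1}e_{\alpha_{r-2j,s-2k;n}},\qquad
D_{\FF{\lambda}}=\sum_{j=0}^{p_+-1}\sum_{k=0}^{p_--1}e_{\lambda+j\alpha_++k\alpha_-}.
\end{displaymath}
Since $e_\nu D_{\FF{\mu}}=D_{\FF{\mu+\nu}}$, the map respects \eqref{eq:FF} and \eqref{eq:IF}. Rule \eqref{eq:ZI} is clear. Rule \eqref{eq:XI} follows from $[2]_a[r]_a=[r-1]_a+[r+1]_a$ and $[p_++1]_a=[p_+-1]_a+Z+Z^{-1}$, and its analogue follows in the same way. The left factors in the rules generate $\Ver$, so the map is a homomorphism.

Order $\C$ lexicographically by real and imaginary part. The largest exponent $\mu$ for which $e_\mu$ occurs in $D_{\II{r,s;n}}$ is $\bigl(nN+(r-1)p_-+(s-1)p_+\bigr)/\alpha$. These are distinct elements of $\alpha^{-1}\Z$, because $p_+$ and $p_-$ are coprime. For $D_{\FF{\lambda}}$ the largest exponent is $\lambda$ plus a fixed element of $\alpha^{-1}\Z$. Thus distinct basis elements have distinct largest exponents, and independence follows from that of the $e_\mu$.
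\end{proof}

\section{Regularised characters}

We recall the definitions of \cite[Sections~3 and~4]{CMW}. With $q=e^{2\pi i\tau}$,
\begin{displaymath}
\ch{\FF{\lambda}^\epsilon}(\tau)=\frac{e^{2\pi\epsilon\mu}q^{\mu^2/2}}{\eta(\tau)},\qquad \mu=\lambda-\frac{\alpha_0}{2}.
\end{displaymath}
The minimal model characters are left undeformed:
\begin{displaymath}
\ch{\LL{r,s}}=\frac{\theta_{N,rp_--sp_+}(0,\tau)-\theta_{N,rp_-+sp_+}(0,\tau)}{\eta(\tau)},\qquad
\theta_{N,j}(u,\tau)=\sum_{k\in\Z+\frac{j}{2N}}e^{2\pi iuk}q^{Nk^2}.
\end{displaymath}
Write $F_{r,s;n}$ for $\ch{\FF{r,s;n}^\epsilon}$. For $r<p_+$ and $s<p_-$,
\begin{align*}
\ch{\II{r,s;n}^\epsilon}&=\ell_{r,s;n}+\sum_{k\geq0}(k+1)\bigl(F_{p_+-r,s;n-2k-1}+F_{r,p_--s;n-2k-3}\\
&\hspace{11em}-F_{r,s;n-2k-2}-F_{p_+-r,p_--s;n-2k-2}\bigr),\\
\ch{\II{r,p_-;n}^\epsilon}&=\sum_{k\geq0}\bigl(F_{p_+-r,p_-;n-2k-1}-F_{r,p_-;n-2k-2}\bigr),\\
\ch{\II{p_+,s;n}^\epsilon}&=\sum_{k\geq0}\bigl(F_{p_+,s;n-2k}-F_{p_+,p_--s;n-2k-1}\bigr),
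\end{align*}
and $\ch{\II{p_+,p_-;n}^\epsilon}=F_{p_+,p_-;n}$. Here $\ell_{r,s;n}$ is $n\,\ch{\LL{r,s}}$ for even $n>0$, is $-n\,\ch{\LL{r,p_--s}}$ for odd $n>0$, and is zero otherwise. Finally $\ch{V^\epsilon}=\ch{\II{1,1;0}^\epsilon}+\ch{\LL{1,1}}$, where the last term is omitted if $p_+$ or $p_-$ is $1$.

From now on $M$ is one of $\FF{\lambda}$, $\II{r,s;n}$, $\LL{r,s}$ and $V$. In every case
\begin{equation}\label{eq:shape}
\ch{M^\epsilon}(it)=\ell_M(it)+\frac{\chi_M(t)}{\eta(it)},\qquad
\chi_M(t)=\sum_\mu c_\mu e^{2\pi\epsilon\mu-\pi t\mu^2}\qquad(\re t>0),
\end{equation}
where $\ell_M$ is an integer combination of minimal model characters and the $c_\mu$ are the integers read off from the formulae above.

\begin{lemma}\label{lem:f}
For $\re z>0$ the series $f_M=\sum_\mu c_\mu e_\mu$ converges absolutely and equals $D_M/P$.
\end{lemma}

\begin{proof}
This is immediate for $\FF{\lambda}$, $\LL{r,s}$ and $\II{p_+,p_-;n}$. In the other cases we use \eqref{eq:mono} and $|Z|>1$. For $r<p_+$ and $s<p_-$,
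\begin{equation}\label{eq:f}
f_{\II{r,s;n}}=(a^r-a^{-r})(b^s-b^{-s})\sum_{k\geq0}(k+1)Z^{n-2k-2}
=Z^n\frac{(a^r-a^{-r})(b^s-b^{-s})}{(Z-Z^{-1})^2}.
\end{equation}
The two border series are $(a^r-a^{-r})\sum_{k\ge0}Z^{n-2k-1}$ and $(b^s-b^{-s})\sum_{k\ge0}Z^{n-2k-1}$. They sum to the right-hand side of \eqref{eq:f} with $s=p_-$ and $r=p_+$, respectively. That right-hand side is $Z^n[r]_a[s]_b/P$. Finally, $f_V=f_{\II{1,1;0}}=1/P$.
\end{proof}

We also write $f_M$ for the meromorphic function $D_M/P$ on $\C$.

\section{Modular-type properties of regularised characters}

\begin{thm}\label{thm:S}
For $\re\epsilon\neq0$ and $\re t>0$,
\begin{equation}\label{eq:S}
\chi_M(t)=\frac1{\sqrt t}\int_\R f_M(\epsilon-ix)\,e^{-\pi x^2/t}\,dx
+\frac{1-\sgn\re\epsilon}{2}\,\frac{2\pi}{\sqrt t}\sum_{m\in\Z}\res_{z=z_m}f_M(z)\,e^{\pi(z-\epsilon)^2/t}.
\end{equation}
\end{thm}

\begin{proof}
For every real $c$, Gauss' integral reads
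\begin{displaymath}
e^{2\pi\epsilon\mu-\pi t\mu^2}=\frac{1}{i\sqrt t}\int_{c-i\infty}^{c+i\infty}e_\mu(z)\,e^{\pi(z-\epsilon)^2/t}\,dz .
\end{displaymath}
Take $c>0$. On the contour, $\sum_\mu|c_\mu e_\mu(z)|$ grows at most exponentially in $|\im z|$, so we may sum under the integral:
\begin{displaymath}
\chi_M(t)=\frac{1}{i\sqrt t}\int_{c-i\infty}^{c+i\infty}f_M(z)\,e^{\pi(z-\epsilon)^2/t}\,dz .
\end{displaymath}
Now move the contour to $\re z=\re\epsilon$ and put $z=\epsilon-ix$. The poles $z_m$ are crossed exactly when $\re\epsilon<0$, and the residue theorem gives \eqref{eq:S}. To justify the shift, close the contour by horizontal segments at heights $\pm(k+\frac12)/\alpha$ with $k\to\infty$. By periodicity, $1/P$ is bounded on these segments and on both vertical lines. Since $D_M$ grows at most exponentially, the Gaussian makes the horizontal contributions tend to zero.
\end{proof}

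Formula \eqref{eq:S} is all that the main theorem requires. We pause to note that it is the $S$-transformation of \cite[Theorem~8]{CMW}.

\begin{cor}\label{cor:S}
For $M=\II{r,s;n}$ and $\re\epsilon\neq0$,
\begin{displaymath}
\ch{M^\epsilon}\Bigl(-\frac1\tau\Bigr)=\ell_M\Bigl(-\frac1\tau\Bigr)+\int_\R S^\epsilon(x)\,\ch{\FF{x+\alpha_0/2}^\epsilon}(\tau)\,dx+\frac{1-\sgn\re\epsilon}{2}\,Y^\epsilon(\tau).
\end{displaymath}
Here $\ell_M$ transforms by the classical minimal model $S$-matrix, $S^\epsilon(x)=e^{-2\pi\epsilon x}f_M(\epsilon-ix)$ with $f_M$ as in \eqref{eq:f}, and, writing $u=\pi rm/p_+$ and $v=\pi sm/p_-$,
\begin{multline*}
Y^\epsilon(\tau)=\sum_{m=0}^{2N-1}(-1)^{mn}\Bigl(\frac{\sin u\sin v}{\pi N}\frac{d}{d\epsilon}-\frac{2n}{\alpha}\sin u\sin v\\
+\frac{2ir}{\alpha p_+}\cos u\sin v+\frac{2is}{\alpha p_-}\sin u\cos v\Bigr)
\frac{q^{-\epsilon^2/2}\,\theta_{N,m}(i\alpha\epsilon\tau,\tau)}{\eta(\tau)}.
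\end{multline*}
\end{cor}

\begin{proof}
Put $t=i/\tau$ in \eqref{eq:S} and use $\eta(-1/\tau)=\eta(\tau)/\sqrt t$. The Gaussian becomes $G=q^{-(z-\epsilon)^2/2}$. By \eqref{eq:f}, $f_M=g/\sinh^2(\pi\alpha z)$ with
\begin{displaymath}
g=e^{\pi n\alpha z}\sinh(\pi r\alpha z/p_+)\sinh(\pi s\alpha z/p_-).
\end{displaymath}
The residue of $f_MG$ at $z_m$ is therefore $(\pi\alpha)^{-2}\partial_z(gG)=(\pi\alpha)^{-2}(g'G-g\,\partial_\epsilon G)$, evaluated at $z_m$. The values $g(z_m)$ and $g'(z_m)$ depend only on $m$ modulo $2N$. The sum of $G(z_m)$ over one such class is $q^{-\epsilon^2/2}\theta_{N,m}(i\alpha\epsilon\tau,\tau)$.
\end{proof}

The arXiv text of \cite{CMW} has the opposite sign in the kernel, and has $1/(4\pi N)$ and $1/\alpha$ where we find $1/(\pi N)$ and $2/\alpha$. These constants cancel from the quantum dimensions.

\section{Quantum dimensions}

Let $\Omega=\{\epsilon:\re\epsilon>B_\epsilon,\ \re\epsilon\neq0\}$. For $N\nmid m$, let $\strip{m}$ be the set of $\epsilon$ with $\re\epsilon<B_\epsilon$ for which $z_m$ is the unique nearest zero of $P$. These sets match the strips $|\alpha\im\epsilon-m|<\frac12$ of \cite{CMW} to the left of the wall, with one difference in bookkeeping. A strip with $N\mid m$ is cut along its centre line, and its halves are included in $\strip{m-1}$ and $\strip{m+1}$, as in Figure~1 of that paper. The centre line is treated in Remark~\ref{rem:lines}.

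\begin{prop}\label{prop:qdim}
The regularised quantum dimension of $M$ is
\begin{displaymath}
\qdim{M^\epsilon}=
\begin{cases}
D_M(\epsilon),&\epsilon\in\Omega,\\
D_M(z_m),&\epsilon\in\strip{m}.
\end{cases}
\end{displaymath}
\end{prop}

\begin{proof}
Let $t\to0^+$. Poisson summation gives $\theta_{N,j}(0,it)=(2Nt)^{-1/2}+o(1)$ for every $j$, so $\eta(it)\ell_M(it)\to0$. The first term of \eqref{eq:S} equals $\int_\R f_M(\epsilon-i\sqrt t\,x)e^{-\pi x^2}dx$, and it tends to $D_M(\epsilon)/P(\epsilon)$ by dominated convergence. Since $D_V=1$, this settles the case $\re\epsilon>0$.

Let $\re\epsilon<0$. For $N\nmid k$, let $A_k(z-z_k)^{-2}+C_k(z-z_k)^{-1}$ be the principal part of $1/P$ at $z_k$. It is non-zero, and its coefficients are periodic in $k$. Put $G_k=e^{\pi(z_k-\epsilon)^2/t}$. The $k$-th residue term of \eqref{eq:S} is
\begin{displaymath}
T_k\,D_M(z_k)+\frac{2\pi}{\sqrt t}A_kG_k\,D_M'(z_k),\qquad\text{where}\quad
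T_k=\frac{2\pi}{\sqrt t}\Bigl(C_k+\frac{2\pi(z_k-\epsilon)}{t}A_k\Bigr)G_k .
\end{displaymath}
Note that $T_k$ does not depend on $M$. As $z_k\neq\epsilon$, it is asymptotic to a non-zero multiple of $t^{-3/2}G_k$ if $A_k\neq0$, and of $t^{-1/2}G_k$ if $A_k=0$. In both cases the $k$-th term is
\begin{displaymath}
T_k\bigl(D_M(z_k)+O(t)\bigr).
\end{displaymath}
With $d_k=|\im\epsilon-k/\alpha|$ we have $|G_k|=e^{\pi((\re\epsilon)^2-d_k^2)/t}$. If $d_k\geq d$ and $t\leq1$, then $e^{-\pi(d_k^2-d^2)/t}\leq e^{-\pi(d_k^2-d^2)}$. Moreover, $D_M(z_k)$ and $D_M'(z_k)$ grow at most exponentially in $|k|$. Hence the terms with $d_k\geq d$ add up to
\begin{equation}\label{eq:tail}
O\bigl(t^{-3/2}e^{\pi((\re\epsilon)^2-d^2)/t}\bigr).
\end{equation}

If $B_\epsilon<\re\epsilon<0$, take $d=\min_kd_k=-B_\epsilon>|\re\epsilon|$. Then the whole residue sum tends to zero, and we conclude as for $\re\epsilon>0$.

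If $\epsilon\in\strip{m}$, then $d_m<|\re\epsilon|$, so $|T_m|\to\infty$. By \eqref{eq:tail} with $d=\min_{k\neq m}d_k>d_m$, the other terms add up to $o(|T_m|)$. Thus
\begin{displaymath}
\eta(it)\,\ch{M^\epsilon}(it)=T_m\bigl(D_M(z_m)+o(1)\bigr).
\end{displaymath}
Dividing by the same formula for $V$ completes the proof.
\end{proof}

\begin{remark}\label{rem:lines}
Let $N\mid m$, $\im\epsilon=m/\alpha$ and $\re\epsilon<B_\epsilon$, so that $z_{m-1}$ and $z_{m+1}$ are equally near to $\epsilon$. Passing from one to the other inverts $a$, $b$ and $Z=\pm1$. Hence $D_M(z_{m-1})=D_M(z_{m+1})$ by \eqref{eq:D}, and the proof above gives
\begin{displaymath}
\eta(it)\,\ch{M^\epsilon}(it)=(T_{m-1}+T_{m+1})\,D_M(z_{m+1})+o\bigl(|T_{m-1}|+|T_{m+1}|\bigr).
\end{displaymath}
So the quotient in \eqref{eq:qdim} tends to $D_M(z_{m+1})$, its value on both sides of the line, along every sequence $t\to0^+$ on which $|T_{m-1}+T_{m+1}|/(|T_{m-1}|+|T_{m+1}|)$ stays away from zero. Such sequences exist, because $G_{m+1}/G_{m-1}=e^{-4\pi i\re\epsilon/(\alpha t)}$ makes the argument of $T_{m+1}/T_{m-1}$ unbounded. With the limit understood in this way, all our statements extend to these lines.

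Some such restriction is necessary. For real $\epsilon<B_\epsilon$ we have $T_{-1}=\overline{T_1}$, so the real function $\eta(it)\ch{V^\epsilon}(it)=2\re T_1+o(|T_1|)$ changes sign infinitely often as $t\to0^+$. Since $\ch{\FF{\lambda}^\epsilon}$ has no zeros, the quotient in \eqref{eq:qdim} is unbounded for $M=\FF{\lambda}$.
\end{remark}

\section{Fusion rings}

We first recall the rational fusion rings. Let $x_r\in\Z[x]$ be the monic polynomial with $x_r(y+y^{-1})=[r]_y$. For $p\geq2$, the fusion ring of $A_1^{(1)}$ at level $p-2$ is $\Fus{p}=\Z[x]/(x_p)$, with basis $x_1,\dots,x_{p-1}$ \cite{FZ}. For $p\nmid j$, evaluation at the root $2\cos(\pi j/p)$ of $x_p$ is a homomorphism
\begin{displaymath}
\phi_j:\Fus{p}\to\C,\qquad \phi_j(x_r)=\frac{\sin(\pi jr/p)}{\sin(\pi j/p)},
\end{displaymath}
which depends only on $j$ modulo $2p$. The roots for $j=1,\dots,p-1$ are distinct, so these $\phi_j$ identify $\Fus{p}\otimes\C$ with $\C^{p-1}$. The element $\sigma=-x_{p-1}$ satisfies
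\begin{displaymath}
\phi_j(\sigma)=(-1)^j,\qquad \sigma x_r=-x_{p-r},
\end{displaymath}
where the second identity is checked by applying the $\phi_j$.

For $p_\pm\geq2$, the fusion ring of the minimal model is the quotient of $\Fus{p_+}\otimes\Fus{p_-}$ by the identifications $x_r\otimes x_s=x_{p_+-r}\otimes x_{p_--s}$ \cite{W}. In other words, it is the quotient by the ideal generated by $1-J$, where $J=\sigma\otimes\sigma$.

\begin{thm}\label{thm:main}
On each of the following domains, $M\mapsto\qdim{M^\epsilon}$ is a ring homomorphism from $\Ver$ to functions of $\epsilon$.
\begin{enumerate}
\item On $\Omega$ it is an isomorphism onto its image.
\item Let $p_\pm\geq2$. On the union of the $\strip{m}$ with $p_+\nmid m$ and $p_-\nmid m$, its image is isomorphic to the fusion ring of the $(p_+,p_-)$ minimal model.
\item Let $p_+\geq2$. On the union of the $\strip{m}$ with $p_-\mid m$, its image is isomorphic to $\Fus{p_+}$ if $p_-$ is odd, and to a subring of $\Fus{p_+}$ of index $2^{(p_+-1)/2}$ if $p_-$ is even. With complex coefficients the image is, in both cases, the fusion algebra of $A_1^{(1)}$ at level $p_+-2$.
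\item Statement (3) also holds with $p_+$ and $p_-$ exchanged.
\end{enumerate}
Statements (1) and (2) remain true with complex coefficients.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:qdim}, the map is $M\mapsto D_M$ followed by evaluation at points. By Lemma~\ref{lem:D} it is a homomorphism. An entire function is determined by its restriction to $\Omega$, so (1) follows from the same lemma.

At $z_m$ we have $a=e^{\pi im/p_+}$, $b=e^{\pi im/p_-}$, $Z=(-1)^m$ and $P=0$. Thus the Fock modules map to zero on the strips, and it remains to find the span of the images of the $\II{r,s;n}$.

(2) For $m$ divisible by neither $p_+$ nor $p_-$,
\begin{displaymath}
D_{\II{r,s;n}}(z_m)=(\phi_m\otimes\phi_m)(\sigma^nx_r\otimes x_s).
\end{displaymath}
So the image of $\Ver$ is the image of the homomorphism $\Phi=(\phi_m\otimes\phi_m)_m$ on $\Fus{p_+}\otimes\Fus{p_-}$. Clearly $\Phi(1-J)=0$. Conversely, suppose that $\Phi(\xi)=0$. We claim that every $\phi_j\otimes\phi_k$ kills $(1+J)\xi$. If $j$ and $k$ have opposite parity, it kills $1+J$. If they have the same parity, there is an $m$ with $m\equiv j\pmod{2p_+}$ and $m\equiv k\pmod{2p_-}$, so it kills $\xi$. Hence $J\xi=-\xi$. Now $J$ permutes the basis elements $x_r\otimes x_s$ in pairs, without fixed points, because $p_+$ and $p_-$ are not both even. Therefore $\xi$ is a combination of the differences $(1-J)(x_r\otimes x_s)$, and $\ker\Phi=(1-J)$. The same argument applies over $\C$.

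(3) Write $m=lp_-$ with $p_+\nmid l$. Then $b=(-1)^l$ and $[s]_b=s(-1)^{l(s-1)}$. Put $j=lp_-$ if $p_-$ is odd, and $j=l(p_++p_-)$ if $p_-$ is even. The multiplier of $l$ is a unit modulo $2p_+$. So $j$ has the parity of $l$, and $j$ runs through all classes modulo $2p_+$ that are not divisible by $p_+$. In particular, the family $(\phi_j)$ is injective on $\Fus{p_+}\otimes\C$. For odd $p_-$ we have $a=e^{\pi ij/p_+}$ and $Z=(-1)^j$. For even $p_-$ we have $a=(-1)^je^{\pi ij/p_+}$ and $Z=1$. Hence
\begin{displaymath}
D_{\II{r,s;n}}(z_m)=
\begin{cases}
\phi_j(s\,\sigma^{n+s-1}x_r),& p_-\text{ odd},\\
\phi_j(s\,\sigma^{r+s}x_r),& p_-\text{ even}.
\end{cases}
\end{displaymath}
In the first case the arguments of $\phi_j$ span $\Fus{p_+}$, as we see by taking $s=1$ and $n=0$. In the second case $p_+$ is odd, so multiplication by $\sigma$ changes the parity of the label $r$. The non-zero arguments are then, up to sign, exactly the elements $s\,x_{r'}$ with $r'\equiv s\pmod 2$, $1\le r'<p_+$ and $1\leq s\leq p_-$. Their span has as a basis the $x_{r'}$ with $r'$ odd and the $2x_{r'}$ with $r'$ even. It has index $2^{(p_+-1)/2}$, and over $\C$ it is the whole algebra.

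(4) The values $D_{\II{r,s;n}}(z_m)$ are symmetric under the exchange of $(p_+,r)$ and $(p_-,s)$, so the proof of (3) applies.
\end{proof}

\begin{remark}
For even $p_-$, the subring in (3) is not isomorphic to $\Fus{p_+}$, even abstractly. The discriminant of $\Fus{p_+}$ is non-zero, and passing to a subring of finite index multiplies it by the square of the index. For $(p_+,p_-)=(3,2)$ the two rings are $\Z[y]/(y^2-4)$ and $\Z[x]/(x^2-1)$.
\end{remark}

\begin{remark}
For $(p_+,p_-)=(1,p)$ every strip falls under (4). We obtain, over $\Z$, the fusion ring of $A_1^{(1)}$ at level $p-2$, which is the result of \cite[Section~6.1]{CMW} for the $(1,p)$-singlet. Proposition~\ref{prop:qdim} also explains why the quantum dimensions on the two sides of the wall agree at the drip points $z_m$ of \cite{CMW}: the function $D_M$ is continuous there.
\end{remark}

\end{document}
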